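\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{From Vlasov equation to nonlocal Cahn-Hilliard equation\\ without entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elbar, Mason, Perthame and Skrzeczkowski showed that a Vlasov model of phase
transition converges, in the diffusive scaling, to a degenerate nonlocal
Cahn-Hilliard equation. We give a short proof of their theorem. It rests on one
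identity, Duhamel's formula for the macroscopic density. A Taylor expansion in
this identity gives the limit equation, and a telescoping sum along the heat
semigroup gives strong compactness. No entropy, moment or flux estimate and no
averaging lemma is used, and the initial datum only has to be nonnegative and
integrable.
\end{abstract}

\section{Introduction}

We study the limit $\eps\to0$ in the Vlasov-Cahn-Hilliard equation
\begin{equation}\label{eq:V}
\begin{cases}
\eps^2\p_t f_\eps+\eps\,\xi\cdot\nabla_x f_\eps+\eps F_\eps\cdot\nabla_\xi f_\eps
=\varrho_\eps M(\xi)-f_\eps,\qquad t\in(0,T),\ x,\xi\in\R^d,\\[4pt]
\varrho_\eps(t,x)=\int_{\R^d}f_\eps(t,x,\xi)\diff\xi,\qquad f_\eps(0,x,\xi)=f^0(x,\xi).
\end{cases}
\end{equation}
The force is the one chosen in \cite{EMPS}, a short-range repulsion plus a
long-range attraction. With $\star$ the convolution in $x$ and
$\omega^L_\alpha=\alpha^{-d}\omega^L(\cdot/\alpha)$, it can be written
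\begin{equation}\label{eq:force}
F_\eps=-\nabla K_\alpha\star\varrho_\eps,\qquad
K_\alpha=\frac{U-\omega^L_\alpha\star U}{\alpha^2},\qquad
U=\omega^S\star\omega^S .
\end{equation}
The short-range kernel satisfies
\begin{equation}\label{as:S}
\omega^S\ge0,\qquad \int_{\R^d}\omega^S\diff y=1,\qquad \omega^S\in W^{4,\infty}(\R^d).
\end{equation}
The long-range kernel $\omega^L\geq0$ is smooth and compactly supported, and for
some $\delta>0$
\begin{equation}\label{as:L}
\int_{\R^d}\omega^L\diff y=1,\qquad \int_{\R^d}y\,\omega^L\diff y=0,\qquad
\int_{\R^d}y\otimes y\,\omega^L\diff y=\delta\,{\rm I}.
\end{equation}
Finally, $M$ is the centered Gaussian with covariance $D\,{\rm I}$, where $D>0$:
\begin{equation}\label{eq:M}
M(\xi)=(2\pi D)^{-d/2}e^{-|\xi|^2/(2D)} .
\end{equation}
By a solution of \eqref{eq:V} we mean a nonnegative
$f_\eps\in L^\infty(0,T;L^1(\R^{2d}))$ which satisfies the equation and the initial
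condition against test functions in $C_c^\infty([0,T)\times\R^{2d})$.

\subsection{The macroscopic limit}

Equation \eqref{eq:V} describes particles which move in the field $F_\eps$ and
draw a new velocity $\xi$ from $M$ at the end of each flight. A flight lasts a time
$\eps^2\tau$, where $\tau$ has density $e^{-\tau}$, and displaces the particle by
about $\eps\tau\xi+\frac12\eps^2\tau^2F_\eps$. To leading order this displacement
has mean $\eps^2F_\eps$ and covariance $2D\eps^2\,{\rm I}$. One therefore expects a
drift-diffusion equation in the limit, and this is the main result of \cite{EMPS}.
We prove it in the following form.

\begin{theorem}[Limit $\eps\to0$]\label{thm:main}
Assume \eqref{eq:force}--\eqref{eq:M} with $\alpha=\eps$, and let $0<T<\infty$. Let
$f^0\in L^1(\R^{2d})$ be nonnegative and let $f_\eps$ solve \eqref{eq:V}. Every
sequence $\eps\to0$ has a subsequence along which $\varrho_\eps\to\varrho$ strongly
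in $L^p(0,T;L^1(\R^d))$ for all $1\le p<\infty$. The limit is a distributional
solution of
\begin{equation}\label{eq:limit}
\p_t\varrho-D\Delta\varrho-\dv(\varrho\nabla\Phi)=0,\qquad
\Phi=-\frac\delta2\,\Delta[\omega^S\star\omega^S\star\varrho],
\end{equation}
with initial datum $\varrho^0=\int_{\R^d}f^0\diff\xi$.
\end{theorem}

\begin{remark}
Three points should be kept in mind when comparing with \cite[Theorem 1]{EMPS}.
\begin{itemize}[leftmargin=*,itemsep=1pt,topsep=2pt]
\item That theorem also requires $(|x|+|\xi|^2+|\log f^0|)f^0\in L^1$, a bound on
the initial interaction energy, and moment conditions on $\omega^S$. We need none of
these.
\item The regularity $\omega^S\in W^{4,\infty}$ is not an additional hypothesis. In
\cite{EMPS} it is introduced in the proof of Lemma 11.
\item The potential is printed there with $\delta$ in place of $\delta/2$, because
the factor $\frac12$ of Taylor's formula is omitted in the same proof. Under
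\eqref{as:L} the correct constant is $\delta/2$, see Lemma~\ref{lem:kernel}. One
gets the constant $\delta$ by normalizing the last integral in \eqref{as:L} to
$2\delta\,{\rm I}$.
\end{itemize}
\end{remark}

\subsection{Contents of the paper}

Section~\ref{sec:estimates} derives a modulus of continuity for $\varrho_\eps$ in
$L^1$ from Duhamel's formula. Section~\ref{sec:limit} identifies the limit from the
same formula and completes the proof. Section~\ref{sec:conclusion} discusses the
scope of the method. Two classical tools, Duhamel's formula for weak solutions and
the Kolmogorov-Riesz criterion, are recorded in the Appendix.

\subsection{Literature review and origin of the arguments}

\paragraph{Phase transitions in fluids}
The kinetic model and its formal Cahn-Hilliard limit are due to Takata and Noguchi
\cite{TN}. The regularized force \eqref{eq:force} and the rigorous limit are due to
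Elbar, Mason, Perthame and Skrzeczkowski \cite{EMPS}. The further passage from
\eqref{eq:limit} to the local Cahn-Hilliard equation is carried out in \cite{EPS}.

\paragraph{Entropy and averaging lemmas}
The proof in \cite{EMPS} follows the strategy developed for semiconductor and
Vlasov-Poisson-Fokker-Planck systems in \cite{MT,EM}. It starts from the dissipation
of the free energy, bounds the entropy from below through a spatial moment, and
controls the flux and the pressure tensor by the dissipation. Strong compactness is
then obtained by renormalizing the equation and applying an averaging lemma. Entropy
and averaging are also the tools of the recent work \cite{CKT} on nonlinear
relaxation operators. We use none of these steps. From \cite{EMPS} we keep the
expansion of the kernel and the idea of smoothing in space to gain regularity in
time.

\paragraph{Integration along characteristics}
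Viewing a linear kinetic equation as a random flight is classical, see \cite{BLP}.
Our test function \eqref{eq:P} is that of Mellet's moments method \cite{Mellet},
taken along the space-time characteristics of the force. In \cite{Mellet} it yields
weak convergence for data in a weighted $L^2$ space. The change of variables from
initial velocity to final position in Lemma~\ref{lem:flight} is familiar from
dispersion estimates \cite{BD} and from Harris-type arguments for relaxation
equations \cite{CCEY}. What replaces the averaging lemma is the telescoping
inequality \eqref{eq:telescope}. It is close in spirit to Lindeberg's method with
Gaussian smoothing for the central limit theorem, as in \cite{Bolthausen}. We are
not aware of an earlier use of it to prove compactness in a diffusion limit.

\section{Duhamel formula and uniform estimates}\label{sec:estimates}

Throughout, $0<\eps\le1$ and $m=\int_{\R^{2d}} f^0\diff x\diff\xi$. Constants
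depend only on $d$, $D$, $T$, $m$ and the two kernels. We set $\varrho_\eps=0$ for
$t<0$, and $\|\cdot\|$ denotes the norm of $L^1((-\infty,T)\times\R^d)$.

\begin{theorem}[Uniform estimates]\label{thm:estimates}
There are constants $\kappa\ge1$ and $C$, independent of $\eps$, such that
\begin{enumerate}[label=(\Alph*),itemsep=1pt]
\item\label{A} $\int_{\R^d}\varrho_\eps(t,x)\diff x=m$ for a.e.\ $t\in(0,T)$;
\item\label{B} $|F_\eps(t,x)|\le\kappa$ and
$|F_\eps(t,x)-F_\eps(t,y)|\le\kappa|x-y|$ for a.e.\ $t\in(0,T)$ and all $x,y$;
\item\label{C} $\|\varrho_\eps(\cdot-k,\cdot-h)-\varrho_\eps\|\le C(k+|h|+\eps^2)^{1/3}$
for all $k\ge0$ and $h\in\R^d$.
\end{enumerate}
\end{theorem}

The first two estimates are simple, and the substance is \ref{C}. We begin with the
kernel.

\begin{lemma}[The kernel]\label{lem:kernel}
Let $K=-\frac\delta2\Delta U$. Then $\|K_\alpha\|_{W^{2,\infty}}\le C$ and
$\|\nabla K_\alpha-\nabla K\|_\infty\le C\alpha$.
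\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{as:L},
\[
K_\alpha(x)=-\int_0^1(1-\theta)\int_{\R^d}\omega^L(y)\,
\nabla^2U(x-\theta\alpha y)\,y\cdot y\diff y\diff\theta .
\]
For $\alpha=0$ the right-hand side equals $K(x)$. Both bounds follow, since
$U\in W^{4,\infty}$ by \eqref{as:S}.
\end{proof}

Hence, for each fixed $\eps$, the force is bounded and Lipschitz in $x$. We extend
it by zero for $t\ge T$. A particle which leaves $x$ at time $s$ with velocity $\xi$
is found at time $s+\eps\ell$ at the point $X_\ell=X_\ell(s,x,\xi)$ determined by
\begin{equation}\label{eq:X}
X_\ell=x+\ell\xi+\int_0^\ell(\ell-r)\,F_\eps(s+\eps r,X_r)\diff r .
\end{equation}
For a bounded Borel function $\varphi$ on $[0,\infty)\times\R^d$ which vanishes for
$t\ge T$, let
\begin{equation}\label{eq:P}
P_\eps\varphi(s,x,\xi)=\int_0^\infty e^{-\tau}\,
\varphi\big(s+\eps^2\tau,X_{\eps\tau}(s,x,\xi)\big)\diff\tau
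\end{equation}
be its mean value at the end of the flight. Duhamel's formula for \eqref{eq:V},
recalled in Appendix~\ref{app:duhamel}, reads
\begin{equation}\label{eq:duhamel}
\int_0^T\!\!\int_{\R^d}\varrho_\eps\varphi\diff x\diff t
=\eps^2\int_{\R^{2d}}f^0\,P_\eps\varphi(0,x,\xi)\diff x\diff\xi
+\int_0^T\!\!\int_{\R^{2d}}\varrho_\eps M\,P_\eps\varphi\diff x\diff\xi\diff s .
\end{equation}
This is the only form in which the kinetic equation will be used.

\begin{proof}[Proof of \ref{A} and \ref{B}]
Let $m_\eps(t)=\int\varrho_\eps(t,x)\diff x$. Taking $\varphi=\varphi(t)$ in
\eqref{eq:duhamel} gives
\[
e^{t/\eps^2}m_\eps(t)=m+\eps^{-2}\int_0^te^{s/\eps^2}m_\eps(s)\diff s
\quad\text{for a.e. }t\in(0,T),
\]
whose only solution is $m_\eps=m$. Then \ref{B} follows from
Lemma~\ref{lem:kernel}.
\end{proof}

Next we compare one flight with a straight one.

\begin{lemma}[One flight]\label{lem:flight}
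For $s\ge0$, $x\in\R^d$, $\ell>0$ and $\psi\in C^1_b(\R^d)$,
\[
\left|\int_{\R^d}\big[\psi(X_\ell)-\psi(x+\ell\xi)\big]M(\xi)\diff\xi\right|
\le C\min\big(\ell\,\|\psi\|_\infty,\ \ell^2\|\nabla\psi\|_\infty\big).
\]
\end{lemma}

\begin{proof}
Write $X_\ell=x+\ell(\xi+b(\xi))$. By \eqref{eq:X} and \ref{B} we have
$|b|\le\kappa\ell/2$, which gives the second bound.

The first bound is trivial if $\kappa\ell^2>1/2$, so let $\kappa\ell^2\le1/2$. For
two velocities $\xi,\xi'$ put $\Lambda=\max_{r\le\ell}|X_r(\xi)-X_r(\xi')|$. By
\eqref{eq:X}, $\Lambda\le\ell|\xi-\xi'|+\kappa\ell^2\Lambda/2$. Thus
$\Lambda\le2\ell|\xi-\xi'|$, and
\[
|b(\xi)-b(\xi')|\le\kappa\ell\Lambda/2\le\kappa\ell^2|\xi-\xi'|\le|\xi-\xi'|/2 .
\]
So $\xi\mapsto\xi+b(\xi)$ is a bi-Lipschitz bijection of $\R^d$, with Jacobian
$j=1+O(\ell^2)$. This change of variables gives
$\int\psi(x+\ell\xi)M(\xi)\diff\xi=\int\psi(X_\ell)M(\xi+b)\,j\diff\xi$. The quantity
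to be estimated is therefore at most
\[
\|\psi\|_\infty\int_{\R^d}\big|M(\xi)-M(\xi+b(\xi))\,j(\xi)\big|\diff\xi
\le C\ell\,\|\psi\|_\infty ,
\]
because $|b|\le\kappa\ell/2\le\sqrt\kappa$ and
$\xi\mapsto\sup_{|z|\le\sqrt\kappa}|\nabla M(\xi+z)|$ is integrable.
\end{proof}

A straight flight acts on densities by the heat semigroup. For $a\ge0$, define
\[
H_av(x)=\int_{\R^d}v(x+\sqrt a\,\xi)M(\xi)\diff\xi=e^{aD\Delta/2}v(x).
\]
These operators are symmetric, contract $L^1$ and $L^\infty$, and satisfy
$H_aH_{a'}=H_{a+a'}$. Differentiating the Gaussian kernel in $x$ and in $a$ gives,
for $a>0$, $a'\geq 0$ and $q\in\{1,\infty\}$,
\begin{equation}\label{eq:heat}
\|\nabla H_av\|_{L^q}\le\frac C{\sqrt a}\|v\|_{L^q},\qquad
\|(H_{a+a'}-H_a)v\|_{L^1}\le C\frac{a'}a\|v\|_{L^1}.
\end{equation}
We also write $S_kv(t,x)=v(t-k,x)$. For $k\ge0$ this delay commutes with $H_a$ and
does not increase $\|\cdot\|$. The density solves a translation invariant equation,
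up to a small error.

\begin{proposition}[Renewal equation]\label{prop:renewal}
Define $E_\eps$ on $(-\infty,T)\times\R^d$ by
\begin{equation}\label{eq:renewal}
\varrho_\eps=\int_0^\infty e^{-\tau}H_{\eps^2\tau^2}S_{\eps^2\tau}\varrho_\eps\diff\tau+E_\eps .
\end{equation}
Then
\begin{equation}\label{eq:error}
\|E_\eps\|\le C\eps,\qquad \|H_aE_\eps\|\le C\frac{\eps^2}{\sqrt a}\quad\text{for }0<a\le1 .
\end{equation}
\end{proposition}

\begin{proof}
The function $E_\eps$ is integrable and vanishes for $t<0$. Let
$\varphi\in C^1_b([0,\infty)\times\R^d)$ vanish for $t\geq T$. Tested against
$\varphi$, the integral in \eqref{eq:renewal} is the last term of
\eqref{eq:duhamel} with $X_{\eps\tau}$ replaced by $x+\eps\tau\xi$. We subtract,
apply Lemma~\ref{lem:flight} with $\ell=\eps\tau$ and
$\psi=\varphi(s+\eps^2\tau,\cdot)$, and integrate against
$e^{-\tau}\varrho_\eps(s,x)$. This gives
\[
\left|\int_0^T\!\!\int_{\R^d}E_\eps\varphi\diff x\diff t\right|
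\le m\eps^2\|\varphi\|_\infty
+CmT\min\big(\eps\|\varphi\|_\infty,\ \eps^2\|\nabla_x\varphi\|_\infty\big).
\]
The first bound follows by duality. For the second, replace $\varphi$ by
$H_a\varphi$ and use \eqref{eq:heat}.
\end{proof}

\begin{proof}[Proof of \ref{C}]
Fix $k\ge0$ and $h\in\R^d$, and set
\[
u=\varrho_\eps(\cdot-k,\cdot-h)-\varrho_\eps,\qquad \mu(a)=\|H_au\|,\qquad
\lambda=k+|h|+\eps^2 .
\]
The function $\mu$ is nonincreasing and bounded by $2mT$. We have to show that
$\mu(0)\le C\lambda^{1/3}$, so we may assume $\lambda\le1$.

\medskip\noindent\emph{Step 1: smoothing changes $\mu$ little.}
Translations commute with the operators in \eqref{eq:renewal}. Therefore, for
$a\ge0$,
\[
\mu(a)\le\int_0^\infty e^{-\tau}\mu(a+\eps^2\tau^2)\diff\tau+2\|H_aE_\eps\|
\le\Big(1-\frac1e\Big)\mu(a)+\frac1e\,\mu(a+\eps^2)+2\|H_aE_\eps\| ,
\]
where we split the integral at $\tau=1$ and used that $\mu$ is nonincreasing. That
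is,
\begin{equation}\label{eq:telescope}
\mu(a)-\mu(a+\eps^2)\le2e\,\|H_aE_\eps\| .
\end{equation}
Given $a\in(0,1]$, let $N$ be the least integer with $N\eps^2\ge a$. Summing
\eqref{eq:telescope} over the points $0,\eps^2,\dots,(N-1)\eps^2$ and using
\eqref{eq:error}, we find
\begin{equation}\label{eq:step1}
\mu(0)-\mu(a)\le\mu(0)-\mu(N\eps^2)
\le C\eps\Big(1+\sum_{n=1}^{N-1}\frac1{\sqrt n}\Big)\le C(\eps+\sqrt a).
\end{equation}

\medskip\noindent\emph{Step 2: after smoothing, $\mu$ is small.}
Let $\bar\varrho_\eps=\int_0^\infty e^{-\tau}S_{\eps^2\tau}\varrho_\eps\diff\tau$,
which solves $\eps^2\p_t\bar\varrho_\eps=\varrho_\eps-\bar\varrho_\eps$ on
$(-\infty,T)$. For $a\in(0,1]$ put $w=H_a\bar\varrho_\eps$. By \eqref{eq:renewal},
\[
\eps^2\p_tw=H_a\varrho_\eps-w
=H_aE_\eps+\int_0^\infty e^{-\tau}\big(H_{a+\eps^2\tau^2}-H_a\big)
S_{\eps^2\tau}\varrho_\eps\diff\tau .
\]
By \eqref{eq:heat} and \eqref{eq:error}, the right-hand side has norm at most
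$C\eps^2/a$. Also $\|\nabla_xw\|\le C/\sqrt a\le C/a$. Hence
\begin{equation}\label{eq:step2}
\mu(a)\le2\|H_a\varrho_\eps-w\|+k\|\p_tw\|+|h|\,\|\nabla_xw\|\le C\lambda/a .
\end{equation}

We add \eqref{eq:step1} and \eqref{eq:step2} with $a=\lambda^{2/3}$. Since
$\eps\le\lambda^{1/3}$, we get $\mu(0)\le C\lambda^{1/3}$.
\end{proof}

\section{The limit \texorpdfstring{$\eps\to0$}{eps to 0}}\label{sec:limit}

The drift felt during a flight is the time average
\[
\widetilde F_\eps(s,x)=\int_0^\infty e^{-\sigma}F_\eps(s+\eps^2\sigma,x)\diff\sigma,
\qquad |\widetilde F_\eps|\le\kappa .
\]
Theorem~\ref{thm:main} is a consequence of the next two lemmas.

\begin{lemma}\label{lem:weak}
For every $\varphi\in C_c^\infty([0,T)\times\R^d)$,
\begin{equation}\label{eq:weak}
\lim_{\eps\to0}\int_0^T\!\!\int_{\R^d}\varrho_\eps
\big(\p_t\varphi+D\Delta\varphi+\widetilde F_\eps\cdot\nabla\varphi\big)\diff x\diff t
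=-\int_{\R^d}\varrho^0\varphi(0,x)\diff x .
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:compact}
Every sequence $\eps\to0$ has a subsequence along which $\varrho_\eps$ converges in
$L^1((0,T)\times\R^d)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:weak}]
Extend $\varphi$ by zero for $t\ge T$ and rewrite \eqref{eq:duhamel} as
\[
\int_0^T\!\!\int_{\R^d}\varrho_\eps\,\mathcal L_\eps\varphi\diff x\diff s
=-\int_{\R^{2d}}f^0\,P_\eps\varphi(0,x,\xi)\diff x\diff\xi,\qquad
\mathcal L_\eps\varphi=\int_{\R^d}\frac{P_\eps\varphi-\varphi}{\eps^2}\,M\diff\xi .
\]
Let $\gamma=1+\tau+|\xi|$. By \eqref{eq:X} and \ref{B},
$|X_{\eps\sigma}-x|\le C\eps\gamma^2$ for $0\le\sigma\le\tau$. By dominated
convergence, the right-hand side above thus tends to that of \eqref{eq:weak}.
Inserting the same bound in \eqref{eq:X} and using that $F_\eps$ is Lipschitz, we
obtain
\[
X_{\eps\tau}-x=\eps\tau\xi+\eps^2B_\tau+O(\eps^3\gamma^4),\qquad
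B_\tau=\int_0^\tau(\tau-\sigma)F_\eps(s+\eps^2\sigma,x)\diff\sigma .
\]
Taylor's formula at $(s,x)$ now gives, with a constant which depends on $\varphi$
but not on $(s,x)$,
\[
\varphi(s+\eps^2\tau,X_{\eps\tau})-\varphi
=\eps\tau\,\xi\cdot\nabla\varphi
+\eps^2\Big(\tau\,\p_t\varphi+\frac{\tau^2}2\nabla^2\varphi\,\xi\cdot\xi
+B_\tau\cdot\nabla\varphi\Big)+O(\eps^3\gamma^6).
\]
We integrate against $e^{-\tau}M(\xi)\diff\tau\diff\xi$. The term of order $\eps$ is
odd in $\xi$ and disappears. The functions $\tau$ and $\tau^2/2$ have mean $1$, and
$B_\tau$ has mean $\widetilde F_\eps(s,x)$ by Fubini's theorem. Hence
\[
\mathcal L_\eps\varphi=\p_t\varphi+D\Delta\varphi+\widetilde F_\eps\cdot\nabla\varphi+O(\eps)
\]
uniformly on $(0,T)\times\R^d$, and \eqref{eq:weak} follows from \ref{A}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Extend $\varrho_\eps$ by zero to $\R^{1+d}$. This adds at most $mk$ to the bound
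\ref{C}, and the case $k<0$ follows by replacing $(k,h)$ by $(-k,-h)$. Translations
are continuous in $L^1$ for any finite number of terms of the sequence, and \ref{C}
controls the terms with $\eps$ small. So the criterion of
Appendix~\ref{app:compact} applies. Along a subsequence, $\varrho_\eps\to\varrho$ in
$L^1_{\rm loc}(\R^{1+d})$ and almost everywhere, and $\varrho\ge0$ is integrable by
Fatou's lemma.

It remains to see that no mass escapes. In \eqref{eq:weak} take
$\varphi=\theta(t)\zeta(x/R)$, where $R\ge1$, $\theta\in C_c^\infty([0,T))$, and
$\zeta\in C_c^\infty(\R^d)$ equals $1$ near the origin. The terms containing
$\Delta\varphi$ and $\nabla\varphi$ are $O(1/R)$ uniformly in $\eps$. Letting
$\eps\to0$ and then $R\to\infty$ gives
\[
\int_0^T\theta'(t)\int_{\R^d}\varrho(t,x)\diff x\diff t=-m\,\theta(0).
\]
Thus $\varrho(t)$ has mass $m$ for a.e.\ $t\in(0,T)$, as does $\varrho_\eps(t)$.
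Consequently $\|\varrho_\eps-\varrho\|=2\|(\varrho-\varrho_\eps)_+\|$, which tends
to zero by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the subsequence of Lemma~\ref{lem:compact}. Since
$\|\varrho_\eps(t)-\varrho(t)\|_{L^1}\le2m$, it converges in $L^p(0,T;L^1(\R^d))$
for all $1\le p<\infty$. Let $F=-\nabla K\star\varrho=-\nabla\Phi$, extended by zero
for $t\geq T$. By Lemma~\ref{lem:kernel},
\[
\|F_\eps(t)-F(t)\|_\infty\le C\eps+C\|\varrho_\eps(t)-\varrho(t)\|_{L^1}
\quad\text{for a.e. }t\in(0,T).
\]
So $F_\eps\to F$ in $L^1((0,\infty)\times\Omega)$ for every ball
$\Omega\subset\R^d$. In the norm of this space,
\[
\|\widetilde F_\eps-F\|_{L^1}\le\|F_\eps-F\|_{L^1}
+\int_0^\infty e^{-\sigma}\|F(\cdot+\eps^2\sigma,\cdot)-F\|_{L^1}\diff\sigma
\longrightarrow0 .
\]
As $|\widetilde F_\eps|\le\kappa$, we deduce that
$\varrho_\eps\widetilde F_\eps\to\varrho F$ in $L^1((0,T)\times\Omega)$. Therefore
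\eqref{eq:weak} becomes
\[
\int_0^T\!\!\int_{\R^d}\varrho\,
\big(\p_t\varphi+D\Delta\varphi-\nabla\Phi\cdot\nabla\varphi\big)\diff x\diff t
+\int_{\R^d}\varrho^0\varphi(0,x)\diff x=0 ,
\]
which is \eqref{eq:limit} with initial datum $\varrho^0$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The proof uses the interaction only through Lemma~\ref{lem:kernel}. Its sign,
symmetry and gradient structure play no role. In particular, the same argument
covers any $\alpha=\alpha(\eps)\to0$, and also a fixed $\alpha$, for which
$\Phi=K_\alpha\star\varrho$.

The method has two limitations. It bypasses the entropy and flux bounds of
\cite[Theorem 3]{EMPS} and does not reprove them. Also, its constants depend on
$\|U\|_{W^{4,\infty}}$, so it does not treat the joint limit in which $\eps\to0$
while $\omega^S$ concentrates to a Dirac mass.

\appendix

\section{Duhamel formula for weak solutions}\label{app:duhamel}

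We check \eqref{eq:duhamel} for fixed $\eps$, using only that $F_\eps$ is bounded
and Lipschitz in $x$. For $g\in C_c^\infty([0,T)\times\R^{2d})$, extended by zero
for $t\ge T$, let
\[
\chi(s,x,\xi)=\int_0^\infty e^{-\tau}
g\big(s+\eps^2\tau,X_{\eps\tau},X'_{\eps\tau}\big)\diff\tau,\qquad
X'_\ell=\p_\ell X_\ell .
\]
This function is Lipschitz and has compact support in $[0,T)\times\R^{2d}$.
Differentiating along characteristics shows that
\[
\chi-\eps^2\p_s\chi-\eps\,\xi\cdot\nabla_x\chi-\eps F_\eps\cdot\nabla_\xi\chi=g
\quad\text{a.e.}
\]
Since $f_\eps$ is integrable, mollification and dominated convergence show that
$\chi$ is an admissible test function in \eqref{eq:V}. This yields
\[
\int_0^T\!\!\int_{\R^{2d}}f_\eps\,g\diff x\diff\xi\diff t
=\eps^2\int_{\R^{2d}}f^0\chi(0,x,\xi)\diff x\diff\xi
+\int_0^T\!\!\int_{\R^{2d}}\varrho_\eps M\chi\diff x\diff\xi\diff s .
\]
Each side is the integral of $g$ against a finite measure on $[0,T)\times\R^{2d}$,
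so the identity extends to all bounded Borel $g$. The choice $g=\varphi(t,x)$ is
\eqref{eq:duhamel}.

\section{Criterion for compactness}\label{app:compact}

We use the Kolmogorov-Riesz theorem in the form \cite[Theorem 4.26]{Brezis}. Let
$(v_n)$ be bounded in $L^1(\R^{1+d})$ and assume that
$\sup_n\|v_n(\cdot+z)-v_n\|_{L^1}\to0$ as $z\to0$. Then $(v_n)$ is relatively compact
in $L^1(\mathcal O)$ for every set $\mathcal O\subset\R^{1+d}$ of finite measure.

\end{document}
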